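# A short proof that flat open sets spread under bipolar comparison or the MTW condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebedeva proved that a complete Riemannian manifold with a nonempty open flat subset is flat if it satisfies either (3,3)-bipolar comparison or the Ma–Trudinger–Wang inequality without the orthogonality restriction. We give short, self-contained proofs of both statements, using no comparison or rigidity theorem. We also show that the ordinary, weaker Ma–Trudinger–Wang condition suffices.

## 1. Introduction

Throughout, $M$ is a smooth, connected, complete Riemannian manifold of dimension $n\ge2$. Its distance function is $d$, and $c=\frac12d^2$.

The manifold satisfies **(3,3)-bipolar comparison** [LPZ] if for any $a_0,\dots,a_3,b_0,\dots,b_3\in M$ there are *model points* $\hat a_0,\dots,\hat a_3,\hat b_0,\dots,\hat b_3$ in a Hilbert space such that, on passing to the model points,

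- no distance decreases, and
- the distances of the seven pairs $(a_0,b_0)$, $(a_0,a_i)$, $(b_0,b_i)$, $i=1,2,3$, are preserved.

The manifold satisfies **MTW**$^{\not\perp}$ if
$$
\frac{\partial^4}{\partial s^2\,\partial t^2}\Big|_{s=t=0}\,c\big(\exp_y(sX),\,\exp_y(W+tY)\big)\le0 \tag{1}
$$
for all $y\in M$, all $X,Y\in T_yM$, and all $W$ in the open tangent injectivity domain at $y$. It satisfies **MTW** [MTW] if (1) is required only for $X\perp Y$. We use (1) only when $|W|$ is less than the injectivity radius at $y$.

**Theorem 1** (Lebedeva [L]). *Suppose $M$ contains a nonempty open flat subset and satisfies either*

*(a) (3,3)-bipolar comparison, or*

*(b) MTW$^{\not\perp}$.*

*Then $M$ is flat.*

The following strengthening of (b) appears to be new.

**Theorem 2.** *If $M$ satisfies MTW and contains a nonempty open flat subset, then $M$ is flat.*

### Previous work

The only earlier proof of Theorem 1 that I know is in [L]. Part (a) is proved there in three steps.

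1. An analysis of the angles of an eight-point model configuration shows that certain pairs of geodesics leaving the flat set meet.
2. The lemma on flat slices, a rigidity case of Toponogov's theorem, fills the resulting triangles with flat totally geodesic surfaces. This uses the fact that bipolar comparison implies nonnegative curvature.
3. These surfaces give an open set of planes of zero sectional curvature, so the curvature tensor vanishes.

Part (b) is reduced to (a) by invoking a local version of the proof of the main theorem of [LPZ]. That argument passes from MTW$^{\not\perp}$ to (4,1)-, then (4,4)-, and then (3,3)-bipolar comparison.

In the direction of Theorem 2, Kim [K] showed that certain smoothed cones, flat away from the tip, violate MTW. Panov and Petrunin [PP] studied open flat sets under a sectional curvature bound alone.

### What is new and what is borrowed

- Steps 2 and 3 are eliminated. Once the geodesics meet, the fact that they have constant speed already shows that the exponential map is a local isometry (Lemma 1).
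- The angle analysis of step 1 is replaced by the remark that a polynomial $As+Bt+Cst$ which is nonnegative at the four points $(\pm\varepsilon,\pm\varepsilon)$ is zero (Lemma 2).
- Part (b) is proved directly from the concavity of one function of one variable (Lemma 3). It uses neither bipolar comparison nor the results of [LPZ].
- Theorem 2 follows because it is enough to consider geodesics that should meet at a right angle.

The idea of making geodesics meet and the eight-point configuration are Lebedeva's. The second-derivative computation in Section 4 is due to Kim and McCann [KM1, KM2]. The differential inequality in Section 5 is a standard route to Loeper's maximum principle [Lo]; see [V, Chapter 12]. We prove everything we use from these sources.

Sections 2 and 3 are the entire proof of Theorem 1(a). Section 4 proves Theorem 1(b). Section 5 is needed only for Theorem 2.

## 2. Reduction to a closing property

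Let $U\neq\emptyset$ be the union of all open flat subsets of $M$. Since $M$ is connected, it suffices to show that every $m\in\overline U$ lies in $U$.

Choose $R>0$ so that the injectivity radius exceeds $10R$ at every point within distance $10R$ of $m$. Choose $o\in U$ with $d(o,m)<R$. Every geodesic of length less than $10R$ that starts within $9R$ of $o$ is then minimizing. This covers all geodesics used below.

Identify $T_oM$ with Euclidean $\mathbb R^n$, and let $D$ be the open ball of radius $R$ about $0$. Since $m\in\exp_o(D)$, **it suffices to show that $\exp_o$ is a local isometry on $D$.**

As $o\in U$, the map $\exp_o$ is a local isometry on some open ball $B\subset D$ centered at $0$. It is also injective there. Use it to identify $B$ with its image, and $T_pM$ with $\mathbb R^n$ for $p\in B$. Segments in $B$ are minimizing geodesics, so $d(p,q)=|p-q|$ for $p,q\in B$.

For $p\in B$ define
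$$
E_p\colon D\to M,\qquad E_p(x)=\exp_p(x-p).
$$
Then $E_0=\exp_o$. Each $E_p$ is the identity on $B$ and takes values within $3R$ of $o$. The **closing property** is the statement
$$
E_p(x)=E_q(x)\qquad\text{for all }p,q\in B,\ x\in D. \tag{C}
$$
In words, geodesics from $B$ that would meet at $x$ in Euclidean space also meet in $M$.

**Lemma 1.** *If (C) holds, then $\exp_o$ is a local isometry on $D$.*

*Proof.* Fix $x\in D$, and let $L$ be the differential of $\exp_o$ at $x$. For $p\in B$ we have $\exp_o=E_p$ on $D$, so
$$
\exp_o\big(p+t(x-p)\big)=\exp_p\big(t(x-p)\big),\qquad 0\le t\le1 .
$$
The right side is a geodesic of speed $|x-p|$. Comparing speeds at $t=1$ gives $|L(x-p)|=|x-p|$. Thus the quadratic forms $|Lv|^2$ and $|v|^2$ agree on the open set $x-B$, and hence everywhere. ∎

## 3. Proof of Theorem 1(a)

**Lemma 2.** *(3,3)-bipolar comparison implies (C).*

*Proof.* Fix $p,q\in B$ and $x\in D$. For $s,t\in[-1,1]$ consider the Euclidean segments and the corresponding minimizing geodesics
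$$
\begin{aligned}
p_s&=p+s(x-p), &\qquad \alpha(s)&=\exp_p\big(s(x-p)\big),\\
q_t&=q+t(x-q), & \beta(t)&=\exp_q\big(t(x-q)\big).
\end{aligned}
$$
Choose $\varepsilon\in(0,1)$ with $p_{\pm\varepsilon},q_{\pm\varepsilon}\in B$. Then $\alpha(\pm\varepsilon)=p_{\pm\varepsilon}$ and $\beta(\pm\varepsilon)=q_{\pm\varepsilon}$. Apply the comparison to
$$
\begin{aligned}
(a_0,a_1,a_2,a_3)&=\big(\alpha(0),\alpha(-\varepsilon),\alpha(\varepsilon),\alpha(1)\big),\\
(b_0,b_1,b_2,b_3)&=\big(\beta(0),\beta(-\varepsilon),\beta(\varepsilon),\beta(1)\big).
\end{aligned}
$$

Since $\alpha$ is minimizing, for $i=2,3$ we have
$$
|\hat a_1-\hat a_i|\ge d(a_1,a_i)=d(a_1,a_0)+d(a_0,a_i)=|\hat a_1-\hat a_0|+|\hat a_0-\hat a_i| .
$$
So $\hat a_0$ lies on the segment $[\hat a_1,\hat a_i]$. Hence the four chosen points $\alpha(s)$ have model points $\hat a_0+su$, for a single vector $u$ with $|u|=|x-p|$. Likewise the four chosen points $\beta(t)$ have model points $\hat b_0+tv$, with $|v|=|x-q|$.

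Consider the polynomial
$$
\Delta(s,t)=\big|(\hat a_0+su)-(\hat b_0+tv)\big|^2-|p_s-q_t|^2 .
$$
Its coefficients of $1$, $s^2$ and $t^2$ vanish, so it is a linear combination of $s$, $t$ and $st$. Its values at the four points $(\pm\varepsilon,\pm\varepsilon)$ therefore sum to zero.

Each of these values is nonnegative by the comparison, since $|p_s-q_t|=d(\alpha(s),\beta(t))$ at these points. So all four values are zero, which forces $\Delta\equiv0$. Finally, $p_1=q_1=x$, and therefore
$$
d\big(E_p(x),E_q(x)\big)^2=d(a_3,b_3)^2\le|\hat a_3-\hat b_3|^2=\Delta(1,1)=0. \qquad ∎
$$

Lemmas 1 and 2 prove Theorem 1(a).

## 4. Proof of Theorem 1(b)

Write $\log_y$ for the inverse of $\exp_y$ within the injectivity radius. Recall that if $d(y,z)$ is less than the injectivity radius at $y$, then $c$ is smooth near $(y,z)$, and the gradient of $c(\cdot,z)$ at $y$ is $-\log_yz$.

**Lemma 3.** *MTW$^{\not\perp}$ implies (C).*

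*Proof.* Fix $p,q\in B$ and $x\in D$. For $t\in[0,1]$ put $q_t=q+t(x-q)$ and
$$
z=E_q(x),\qquad \gamma(t)=E_p(q_t),\qquad h(t)=c(\gamma(t),z)-c(\gamma(t),p).
$$
Since $d(\gamma(t),z)<6R$ and $d(\gamma(t),p)<2R$, the function $h$ is smooth. For small $t$ we have $\gamma(t)=q_t$. Thus
$$
\begin{aligned}
h(0)&=\tfrac12|x-q|^2-\tfrac12|p-q|^2,\\
h'(0)&=-\langle x-p,\,x-q\rangle,\\
h(1)&=c\big(E_p(x),E_q(x)\big)-\tfrac12|x-p|^2 .
\end{aligned}
$$
The Euclidean law of cosines gives
$$
c\big(E_p(x),E_q(x)\big)=h(1)-h(0)-h'(0). \tag{2}
$$
So it suffices to prove that $h$ is concave.

Fix $t$, and put $y=\gamma(t)$, $X=\gamma'(t)$, $Z=\log_yz$ and $P=\log_yp$. On the ball $|W|<10R$ in $T_yM$ define
$$
G(W)=\frac{d^2}{d\tau^2}\Big|_{\tau=t}c\big(\gamma(\tau),\exp_yW\big).
$$
Then $h''(t)=G(Z)-G(P)$. We need two facts about $G$, both valid on any manifold.

*(i) $P$ is a critical point of $G$.* The gradient of $c(\gamma(\tau),\cdot)$ at $p$ is $-\log_p\gamma(\tau)=p-q_\tau$. This is affine in $\tau$, so its second $\tau$-derivative vanishes. Exchanging the order of differentiation gives (i).

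*(ii) The second derivative of $G$ at $W$ in a direction $Y$ is the left side of (1).* Indeed, by the chain rule,
$$
G(W)=\frac{d^2}{ds^2}\Big|_{s=0}c\big(\exp_y(sX),\exp_yW\big)-\langle W,\nabla_t\gamma'\rangle ,
$$
and the last term is linear in $W$.

Under MTW$^{\not\perp}$, fact (ii) says that $G$ is concave. By (i), it attains its maximum at $P$. Hence $h''(t)\le0$. ∎

Lemmas 1 and 3 prove Theorem 1(b).

## 5. Proof of Theorem 2

We keep the setting of Section 2. Under MTW, the preceding argument gives the closing property for right angles.

**Lemma 4.** *Assume MTW. If $p,q\in B$, $x\in D$ and $x-p\perp x-q$, then $E_p(x)=E_q(x)$.*

*Proof.* If $x=q$, both sides equal $q$. Assume $x\ne q$, and use the notation of Section 4. Then $X\neq0$ for every $t$, because $E_p$ is an immersion. Orthogonality gives $h'(0)=0$.

Let $Z^*$ be the orthogonal projection of $Z$ to the affine hyperplane $P+X^\perp$. Then $|Z^*|\le|P|+|Z-P|<10R$. By (ii) and MTW, $G$ is concave on the segment $[P,Z^*]$. So (i) gives $G(Z^*)\le G(P)$.

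Since $h'(t)=-\langle Z-P,X\rangle$, we have $|Z-Z^*|=|h'(t)|/|X|$. By compactness, $|\nabla G|/|X|$ is bounded on the segments $[Z^*,Z]$ by a constant $K$ independent of $t\in[0,1]$. Therefore
$$
h''(t)=G(Z)-G(P)\le G(Z)-G(Z^*)\le K\,|h'(t)| .
$$

Suppose $h'(t_1)>0$ for some $t_1$, and let $t_0$ be the last zero of $h'$ before $t_1$. On $[t_0,t_1]$ the function $e^{-Kt}h'(t)$ is nonincreasing and starts at $0$, a contradiction. Thus $h'\le0$ on $[0,1]$, and (2) gives $c(E_p(x),E_q(x))=h(1)-h(0)\le0$. ∎

*Proof of Theorem 2.* Take $B$ to be the largest open ball in $D$, centered at $0$, on which $\exp_o$ is a local isometry. Let $r$ be its radius. We must show that $r=R$.

Fix an orthonormal basis $e_1,\dots,e_n$ of $\mathbb R^n$, with coordinates $x_i$, and put $\pi_ix=x-x_ie_i$. The set
$$
\Omega=\{x\in D:\ \pi_ix\in B\text{ for all }i\}
$$
is open and convex, and it contains $B$. For $i\ne j$ we have $x-\pi_ix\perp x-\pi_jx$. By Lemma 4, the smooth map
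$$
F\colon\Omega\to M,\qquad F(x)=E_{\pi_ix}(x)=\exp_{\pi_ix}(x_ie_i),
$$
does not depend on $i$. It is the identity on $B$, and it maps every line segment in a coordinate direction to a unit-speed geodesic. Thus $\nabla_i\partial_iF=0$ and $|\partial_iF|=1$ for all $i$, where $\nabla_i$ is the covariant derivative along $F$. Hence
$$
\partial_i\langle\partial_iF,\partial_jF\rangle
=\langle\partial_iF,\nabla_i\partial_jF\rangle
=\langle\partial_iF,\nabla_j\partial_iF\rangle
=\tfrac12\,\partial_j|\partial_iF|^2=0 .
$$
So $\langle\partial_iF,\partial_jF\rangle$ has the same value at $x$ as at $\pi_ix\in B$, namely $\delta_{ij}$. Therefore $F$ is a local isometry. It maps segments from $0$ to geodesics and agrees with $\exp_o$ on $B$, so $F=\exp_o$ on $\Omega$.

Now let $x\in D$ satisfy $|x|<r\sqrt{n/(n-1)}$. Choose the basis so that all coordinates of $x$ are equal. Then $|\pi_ix|=|x|\sqrt{(n-1)/n}<r$ for every $i$, so $x\in\Omega$. Thus $\exp_o$ is a local isometry on the ball of radius $\min\{R,\,r\sqrt{n/(n-1)}\}$. The maximality of $r$ forces $r=R$. ∎

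## 6. Consequences

A smooth closed convex surface in $\mathbb R^3$ that contains a planar disc has nonnegative curvature. It is not flat, by the Gauss–Bonnet theorem. So it violates (3,3)-bipolar comparison by Theorem 1, which recovers the corollary in [L] that this comparison does not follow from nonnegative curvature. By Theorem 2, every such surface also violates MTW.

A compact manifold has the *transport continuity property* if the optimal transport map for the cost $c$ is continuous whenever both probability measures have densities bounded away from zero and infinity. This property implies MTW [Lo, FRV]. By Theorem 2, a compact connected manifold with the transport continuity property and a nonempty open flat subset is flat.

## References

[FRV] A. Figalli, L. Rifford and C. Villani, *Necessary and sufficient conditions for continuity of optimal transport maps on Riemannian manifolds*, Tohoku Math. J. 63 (2011), 855–876.

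[K] Y.-H. Kim, *Counterexamples to continuity of optimal transportation on positively curved Riemannian manifolds*, arXiv:0709.1653.

[KM1] Y.-H. Kim and R. J. McCann, *Continuity, curvature, and the general covariance of optimal transportation*, J. Eur. Math. Soc. 12 (2010), 1009–1040.

[KM2] Y.-H. Kim and R. J. McCann, *Towards the smoothness of optimal maps on Riemannian submersions and Riemannian products (of round spheres in particular)*, J. Reine Angew. Math. 664 (2012), 1–27; arXiv:0806.0351.

[L] N. Lebedeva, *On open flat sets in spaces with bipolar comparison*, Geom. Dedicata 203 (2019), 347–351; arXiv:1807.02708.

[LPZ] N. Lebedeva, A. Petrunin and V. Zolotov, *Bipolar comparison*, Geom. Funct. Anal. 29 (2019), 258–282; arXiv:1711.09423.

[Lo] G. Loeper, *On the regularity of solutions of optimal transportation problems*, Acta Math. 202 (2009), 241–283.

[MTW] X.-N. Ma, N. S. Trudinger and X.-J. Wang, *Regularity of potential functions of the optimal transportation problem*, Arch. Ration. Mech. Anal. 177 (2005), 151–183.

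[PP] D. Panov and A. Petrunin, *Sweeping out sectional curvature*, Geom. Topol. 18 (2014), 617–631.

[V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
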